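\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\title{Radial behaviour of quasiregular Bloch mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be a quasiregular mapping from a half-space of $\R^n$ into $\R^n$ whose oscillation on hyperbolic unit balls is bounded. We prove that $f$ is bounded along each vertical ray over a set of positive Hausdorff dimension. This is a counterpart, in every dimension, of Makarov's theorem on Bloch functions. If the oscillation tends to $0$ at the boundary but has divergent integral along every vertical ray, then each point of $\R^n$ is a non-tangential limit of $f$. If these integrals converge slowly, the boundary values of $f$ cover a ball. For analytic functions the last two results are versions of the theorems of Paley--Weiss and Kahane--Weiss--Weiss with no condition on the Taylor series. The main tool is a random walk, adapted to $f$, along which a prescribed coordinate of $f$ grows in proportion to the variation.
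\end{abstract}

\section{Introduction}\label{sec1}

An analytic function $g$ in the unit disc is a Bloch function if $(1-|z|)|g'(z)|$ is bounded, and a little Bloch function if this quantity tends to $0$ as $|z|\to1$. A Bloch function may be unbounded on almost every radius, but Makarov proved that the radii on which it is bounded always form a set of Hausdorff dimension one (\cite{M}). Rohde showed that a little Bloch function having radial limits almost nowhere takes every complex value as a radial limit on a set of dimension one (\cite{Ro1}, \cite{Ro2}). See \cite{DP} for extensions and \cite{N} for harmonic functions of several variables.

For Hadamard gap series $\sum a_kz^{n_k}$ with $a_k\to0$, Rohde's hypothesis means $\sum|a_k|^2=\infty$, and much less is needed. By a theorem of Paley and Weiss, every value is attained on the circle as soon as $\sum|a_k|=\infty$ (\cite{W}). Kahane, Weiss and Weiss proved that the boundary values form a Peano curve when $\sum|a_k|$ converges slowly (\cite{KWW}). Donaire and Nicolau obtained both results for series of iterates of a finite Blaschke product (\cite{DN}), and Kakaroumpas and Soler i Gibert showed that in the divergent case the level sets of these series have dimension one (\cite{KS}).

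In this paper we consider these questions for quasiregular mappings. Let $n\ge2$ and let $\Hs=\R^{n-1}\times(0,\infty)$, whose points are written $z=(x,y)$. A continuous mapping $f\colon\Hs\to\R^n$ of class $W^{1,n}_{\rm loc}$ is $K$-quasiregular if $|Df|^n\le KJ_f$ almost everywhere. For $n=2$ and $K=1$ these are the analytic functions. Let $B(z,\rho)$ be the closed ball of centre $z$ and radius $\rho$ in the hyperbolic metric $|dz|/y$, and put
$$
\omega(z)=\operatorname{diam} f(B(z,1)).
$$
We call $f$ a Bloch mapping if $\omega$ is bounded, and a little Bloch mapping if $\omega(x,y)\to0$ as $y\to0$, locally uniformly in $x$. Fletcher and Nicks have studied the corresponding classes in the ball (\cite{FN}).

The planar theory rests on harmonic measure and on the martingale of averages of a harmonic function. When $n\ge3$ the coordinates of $f$ solve a nonlinear equation with measurable coefficients, and these tools are lost. Radial limits have been obtained under restrictions on the growth of the energy or the multiplicity (\cite{MR}, \cite{KMV}), or for locally injective mappings (\cite{Ra}). A Bloch mapping need not satisfy any of these assumptions. To our knowledge it has been open whether such a mapping must be bounded on even one ray. Our first result settles this question.

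\begin{theorem}\label{thm1}
For $n\ge2$ and $K\ge1$ there is $\alpha=\alpha(n,K)>0$, with $\alpha(2,1)=1$, having the following property. If $f\colon\Hs\to\R^n$ is a $K$-quasiregular Bloch mapping and $I\subset\R^{n-1}$ is a ball, then
$$
\dim\Bigl\{\xi\in I:\ \sup_{0<y\le1}|f(\xi,y)|<\infty\Bigr\}\ge\alpha .
$$
\end{theorem}

Here $\dim$ denotes Hausdorff dimension. By M\"obius invariance the same statement holds for the radii of the unit ball. The number $\alpha$ is the same throughout the paper. It cannot be chosen independently of $K$; see Proposition~\ref{prop:example}.

The role of $\sum|a_k|$ will be played by the variation
$$
V(\xi,y)=\int_0^y\omega(\xi,t)\,\frac{dt}{t}.
$$
Let $\V(f)$ be the set of $\xi\in\R^{n-1}$ with $V(\xi,1)<\infty$.

\begin{theorem}\label{thm2}
Let $f\colon\Hs\to\R^n$ be a $K$-quasiregular little Bloch mapping and let $I\subset\R^{n-1}$ be a ball with $\dim(\V(f)\cap I)<\alpha$. Then for every $w\in\R^n$, the set of points of $I$ at which $f$ has non-tangential limit $w$ has dimension at least $\alpha$.
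\end{theorem}

A little Bloch mapping has a finite non-tangential limit at each point of $\V(f)$. Hence every $K$-quasiregular little Bloch mapping has finite non-tangential limits on a set of dimension at least $\alpha$.

Theorem~\ref{thm2} appears to be new even for analytic functions. Applied to $f(z)=g(e^{iz})$, it gives the following statement. \emph{If $g$ is a little Bloch function and $\int_0^1|g'(r\zeta)|\,dr=\infty$ for all $\zeta$ in the unit circle outside a set of dimension less than one, then every complex number is a radial limit of $g$ on a set of dimension one.} A gap series with $\sum|a_k|=\infty$ has infinite variation on every radius (\cite{Z}), so this contains the Paley--Weiss theorem for radial limits. The exceptional set cannot be allowed to be an arbitrary set of measure zero, because there are functions in the disc algebra with infinite variation on almost every radius (\cite{Ru}).

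To state a result of Peano type, let $I(z)$ be the closed ball of $\R^{n-1}$ with centre $x$ and radius $y/2$, where $z=(x,y)$, and define
$$
T(z)=I(z)\times(0,y],\qquad \eta(z)=\sup_{T(z)}\omega,\qquad v(z)=\inf_{\xi\in I(z)}V(\xi,y).
$$

\begin{theorem}\label{thm3}
There is $\varepsilon=\varepsilon(n,K)>0$ with the following property. Let $f\colon\Hs\to\R^n$ be a non-constant $K$-quasiregular little Bloch mapping and let $z_0\in\Hs$. Suppose that
\begin{equation}\label{eq:slow}
\eta(z)\le\varepsilon\, v(z)\quad\text{whenever } T(z)\subset T(z_0).
\end{equation}
Then every $w\in\R^n$ with $|w-f(z_0)|\le\varepsilon v(z_0)$ is the non-tangential limit of $f$ at some point of $I(z_0)$. In particular, if $f$ is continuous up to the boundary, it maps the $(n-1)$-dimensional ball $I(z_0)$ onto a set with interior points in $\R^n$.
\end{theorem}

For example, \eqref{eq:slow} holds if $C^{-1}y^a\le\omega(x,y)\le Cy^a$ and $0<a\le\varepsilon/C^2$.

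All three theorems are deduced from the next one. It says that a fixed proportion of the variation can be converted into displacement in any chosen direction. We write $\mathcal H^\beta$ for $\beta$-dimensional Hausdorff measure.

\begin{theorem}\label{thm4}
For $0<\beta<\alpha$ there is $c=c(n,K,\beta)\in(0,1)$ with the following property. Let $f\colon\Hs\to\R^n$ be $K$-quasiregular, let $e\in\R^n$ be a unit vector, and let $z=(x,y)\in\Hs$ and $A>0$ satisfy
\begin{equation}\label{eq:hyp}
\eta(z)\le cA,\qquad \mathcal H^\beta\bigl(\{\xi\in I(z):V(\xi,y)\le A\}\bigr)=0 .
\end{equation}
Then there are finitely many points $z'=(x',y')$ and positive weights $p(z')$ with sum $1$ such that
\begin{enumerate}
\item[(a)] $y'\le y/2$, and the balls $I(z')$ are pairwise disjoint and contained in $I(z)$;
\item[(b)] $\langle f(z')-f(z),e\rangle\ge cA$;
\item[(c)] $\int_{y'}^y\omega(\xi,t)\,dt/t\le A$ for every $\xi\in I(z')$;
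\item[(d)] $\sum_{I(z')\subset D}p(z')\le c^{-1}(r/y)^\beta$ for every ball $D\subset\R^{n-1}$ of radius $r$.
\end{enumerate}
\end{theorem}

For harmonic functions, inequalities which bound the variation along a suitable radius by the increment are due to Bourgain (\cite{B}), Jones and M\"uller (\cite{JM}), and M\"uller and Riegler (\cite{MuR}). We use Bourgain's idea of perturbing an averaging kernel in the direction of increase. In our setting the kernel has first to be constructed, and it depends on $f$. Linear problems and random walks depending on the solution have been used for the $p$-Laplace equation in \cite{FGMS} and \cite{PS}. Ours comes from a separation argument, which requires no regularity of the coefficients. The passage from a one-sided estimate such as (b) to prescribed values follows the inductive scheme of Weiss (\cite{W}), in the localized form of \cite[Theorem 1.3 and Corollary 3.1]{DN}.

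The random walk is constructed and studied in Section~\ref{sec2}. Section~\ref{sec3} contains the proof of Theorem~\ref{thm4}, followed by those of Theorems~\ref{thm1}--\ref{thm3}. In Section~\ref{sec4} we prescribe cluster sets, discuss the dependence on $K$ and list some questions.

\section{Auxiliary results}\label{sec2}

Throughout this section $f\colon\Hs\to\R^n$ is a non-constant $K$-quasiregular mapping, $e$ is a unit vector and $u=\langle f,e\rangle$. Constants never depend on $f$ or $e$. We denote the hyperbolic distance by $d$ and the height of a point $q\in\Hs$ by $y(q)$, and we identify $\R^{n-1}$ with $\partial\Hs$. The function $\omega_\rho(z)=\operatorname{diam}f(B(z,\rho))$ is continuous in $z$. We will often normalize by a dilation and a horizontal translation, which preserve both $d$ and $K$.

We start with the elementary estimate
\begin{equation}\label{eq:elem}
|f(\xi,t)-f(z)|\le\int_t^y\omega(\xi,r)\,\frac{dr}{r}+2\eta(z),\qquad (\xi,t)\in T(z).
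\end{equation}
To see it, cut the segment from $(\xi,t)$ to $(\xi,y)$ into pieces of hyperbolic length one and a shorter remainder. The increment of $f$ over a piece of length one is at most the minimum of $\omega$ on that piece. The remainder contributes at most $\eta(z)$, and so does the step from $(\xi,y)$ to $z$.

We recall some facts from \cite[Chapters 3, 6 and 14]{HKM}; see also \cite{Ri}. The mapping $f$ is open. Hence $\omega_\rho>0$ and $u$ has no local maximum. There is an equation $\operatorname{div}\mathcal A(z,\nabla g)=0$ of $n$-Laplace type, with structure constants depending only on $n$ and $K$, which is solved by $a+\langle f,b\rangle$ for all $a\in\R$ and $b\in\R^n$. Let $B'$ be a ball compactly contained in an open ball $B$. For any equation of this type the following statements hold, with $C$ depending on $B'$, $B$ and the structure constants.
\begin{enumerate}
\item[(H1)] A solution $g\ge0$ in $B$ satisfies $\sup_{B'}g\le C\inf_{B'}g$.
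\item[(H2)] A solution $g$ in $B$ satisfies $\|\nabla g\|_{L^n(B')}+\sup_{B'}|g|\le C\|g\|_{L^n(B)}$.
\item[(H3)] A function which is locally the minimum of two solutions is a supersolution. A continuous supersolution $g\ge0$ in $B$ satisfies $(\int_{B'}g^\kappa)^{1/\kappa}\le C\inf_{B'}g$, where $\kappa>0$ depends only on $n$ and the structure constants.
\end{enumerate}

The first lemma shows that the increase of a single coordinate controls the oscillation of the whole mapping.

\begin{lemma}\label{lem:osc}
For $\rho>0$ there is $C=C(n,K,\rho)$ such that
$$
\omega_\rho(z)\le C\Bigl(\max_{B(z,\rho+1)}u-u(z)\Bigr),\qquad z\in\Hs .
$$
\end{lemma}

\begin{proof}
Assume $z=(0,1)$ and let $M$ be the maximum. By (H1), $0\le M-u\le C(M-u(z))$ on $B(z,\rho+2/3)$. By (H2), the norm of $\nabla u$ in $L^n(B(z,\rho+1/3))$ is at most $C(M-u(z))$. The distortion inequality implies that the smallest singular value of $Df$ is at least $|Df|/K$, so $|Df|\le K|\nabla u|$ almost everywhere. Now subtract from each coordinate of $f$ its mean over $B(z,\rho+1/3)$, and apply the Poincar\'e inequality and (H2).
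\end{proof}

The next lemma is our substitute for the mean value property. It provides averages which do not decrease $u$ and which move towards the boundary.

\begin{lemma}\label{lem:mean}
There are $s,\theta_0\in(0,1)$ and $R\ge6$, depending only on $n$ and $K$, such that for every $z=(x,y)\in\Hs$ there is a probability measure $\nu$, supported on finitely many interior points of $B(z,R)$, with
\begin{equation}\label{eq:mean}
\int u\,d\nu>u(z),\qquad \int y(q)^s\,d\nu(q)<\theta_0y^s .
\end{equation}
\end{lemma}

\begin{proof}
Assume $z=(0,1)$, and write $U$ for the interior of $B(z,R)$. We first choose the constants so that every function $g=a+bu$ satisfies
\begin{equation}\label{eq:PL}
g(q)\le y(q)^s\ \text{ for all } q\in U\quad\Longrightarrow\quad g(z)<\theta_0 .
\end{equation}
Let $B$ and $B'$ be the Euclidean balls of $\R^n$ centred at the origin with radii $8$ and $2$. Given $s$, define $\delta$ by $\delta^s=1/2$ and take $R\ge6$ so large that $U\supset B\cap\{y>\delta/2\}$. Extend the equation to the lower half-space as the $n$-Laplace equation. If $g$ satisfies the assumption in \eqref{eq:PL}, put
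$$
\tilde g=8^s-\max\{g,1/2\}\ \text{ on } B\cap\{y>\delta/2\},\qquad \tilde g=8^s-1/2\ \text{ on } B\cap\{y<\delta\}.
$$
The two definitions agree on the overlap, and $\tilde g$ is a continuous non-negative supersolution in $B$. Since $\tilde g\ge1/2$ on the lower half of $B'$, (H3) gives $\tilde g(z)\ge c_0$, where $c_0=c_0(n,K)\in(0,1)$ does not depend on $s$. Thus $g(z)\le8^s-c_0$. We obtain \eqref{eq:PL} by choosing $s$ with $8^s<1+c_0/2$ and $\theta_0=1-c_0/2$.

Suppose now that there is no measure $\nu$ as in the statement. Then the convex hull of the planar set
$$
\{(u(q)-u(z),\ \theta_0-y(q)^s):q\in U\}
$$
misses the open positive quadrant. Separating these two convex sets, we find $b,t\ge0$, not both zero, with
$$
b(u(q)-u(z))+t(\theta_0-y(q)^s)\le0,\qquad q\in U .
$$
As $u$ has no local maximum, $t>0$. The function $g=\theta_0+(b/t)(u-u(z))$ then contradicts \eqref{eq:PL}.
\end{proof}

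Let $m_z$ be the hyperbolic volume restricted to $B(z,1)$ and normalized to have mass one. Given a Borel transition kernel $(P_z)_{z\in\Hs}$, we denote by $X_k=(x_k,y_k)$ the associated Markov chain and by $\Pp_z$, $\Ex_z$ its law and expectation when $X_0=z$.

\begin{lemma}\label{lem:walk}
There is $\alpha=\alpha(n,K)>0$, with $\alpha(2,1)=1$, such that for every $0<\beta<\alpha$ one can find a Borel transition kernel with the following properties. For all $z=(x,y)\in\Hs$,
\begin{enumerate}
\item[(P1)] $P_z$ is supported in $B(z,R)$;
\item[(P2)] $P_z\ge c_1\delta_{(x,2y)}+c_1m_z$;
\item[(P3)] $\int u\,dP_z\ge u(z)+c_1\omega_4(z)$;
\item[(P4)] $\int y(q)^s\,dP_z(q)\le\theta y^s$;
\item[(P5)] $\Pp_z(|X_k-\xi|\le r\text{ for some }k)\le C(r/|z-\xi|)^\beta$ for all $\xi\in\R^{n-1}$ and $r>0$.
\end{enumerate}
Moreover, for $\lambda\ge1$,
\begin{align}
&\Pp_z\bigl(\sup\nolimits_k|X_k-z|\ge\lambda y\bigr)\le C\lambda^{-s},\label{eq:far}\\
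&\Pp_z\bigl(\text{for some }k,\ |X_k-z|\ge\lambda y\text{ and }y_j\le2y\text{ for all }j<k\bigr)\le Ce^{-\lambda/C},\label{eq:low}
\end{align}
and $X_k$ converges almost surely to a point $X_\infty\in\R^{n-1}$. Finally, for every $\rho>0$ there are an integer $m\ge1$ and $c_\rho>0$ such that
\begin{equation}\label{eq:move}
\Pp_z(X_m\in B(q,1))\ge c_\rho\quad\text{whenever } d(z,q)\le\rho .
\end{equation}
The constants $R\ge6$, $C$ and $c_1,s,\theta\in(0,1)$ depend only on $n,K,\beta$, while $m$ and $c_\rho$ depend also on $\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:osc}, for each $z$ there is a point $z^+$ with $d(z,z^+)<6$ and $u(z^+)-u(z)>c_2\omega_4(z)$, where $c_2=c_2(n,K)>0$. If $(n,K)\ne(2,1)$, let $\nu_z$ be the measure of Lemma~\ref{lem:mean}. All the conditions on $z^+$ and $\nu_z$ are strict inequalities between continuous functions of $z$, so one choice serves for a whole neighbourhood of $z$. We may therefore take $z^+$ and $\nu_z$ constant on each cell of a countable Borel partition of $\Hs$.

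If $(n,K)=(2,1)$, we choose $z^+$ in the same way but take $\nu_z=m_z$, $s=1/2$ and $R=6$. Then $\int u\,d\nu_z=u(z)$ by the mean value property. Since $y$ is harmonic and non-constant, Jensen's inequality and invariance give $\int y(q)^s\,d\nu_z(q)=\theta_0y^s$ with an absolute constant $\theta_0<1$.

In both cases define, for a small $a>0$,
$$
P_z=(1-a-2a^2)\nu_z+a\,\delta_{z^+}+a^2\delta_{(x,2y)}+a^2m_z .
$$
Properties (P1) and (P2) are clear. Since $d(z,(x,2y))<1$, we have
$$
\int u\,dP_z-u(z)\ge(ac_2-2a^2)\,\omega_4(z),\qquad \int y(q)^s\,dP_z(q)\le(\theta_0+3ae^6)y^s .
$$
This gives (P3) and (P4) if $a$ is small in terms of $n$ and $K$. When $(n,K)\neq(2,1)$ we fix such an $a$. When $(n,K)=(2,1)$, a further restriction depending on $\beta$ is imposed at the end of the proof.

By (P1), $|X_{k+1}-X_k|\le e^R\min\{y_k,y_{k+1}\}$. By (P4) and the subadditivity of $t\mapsto t^s$,
\begin{equation}\label{eq:tail}
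\Ex_z\Bigl(\sum_{k\ge l}y_k\Bigr)^s\le\frac{\theta^ly^s}{1-\theta},\qquad l\ge0 .
\end{equation}
The case $l=0$ gives \eqref{eq:far} and the convergence of the chain to a boundary point. To prove \eqref{eq:low} we may assume $\lambda\ge2e^R$. Put $l=\lfloor\lambda e^{-R}/4\rfloor$. On the event in \eqref{eq:low} we have $\sum_{j<k}y_j\ge\lambda e^{-R}y$, and the terms with $j<l$ contribute at most half of this lower bound. Hence $\sum_{j\ge l}y_j\ge y$, and \eqref{eq:tail} gives \eqref{eq:low}.

For \eqref{eq:move}, take $m=\lceil2\rho\rceil$ and points $z=q_0,q_1,\dots,q_m=q$ with $d(q_j,q_{j+1})\le1/2$. If $X_j\in B(q_j,1/4)$, then $B(q_{j+1},1/4)\subset B(X_j,1)$. By (P2), the conditional probability that $X_{j+1}\in B(q_{j+1},1/4)$ is then bounded below, and \eqref{eq:move} follows.

It remains to prove (P5). Suppose first that $(n,K)\ne(2,1)$. We claim that there are $\Lambda>1$ and $c_3\in(0,1)$, depending only on $n$ and $K$, with
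\begin{equation}\label{eq:escape}
\Pp_z\bigl(|X_k-\xi|>|z-\xi|/\Lambda\text{ for all }k\bigr)\ge c_3,\qquad z\in\Hs,\ \xi\in\R^{n-1}.
\end{equation}
By \eqref{eq:far} there is $\delta>0$ such that, starting from a point $q$ of the region $\Gamma=\{q:y(q)\le\delta|q-\xi|\}$, the chain stays at distance at least $|q-\xi|/2$ from $\xi$ with probability at least $1/2$. This proves \eqref{eq:escape} for $z\in\Gamma$. A point $z\notin\Gamma$ lies at bounded hyperbolic distance from a hyperbolic unit ball contained in $\Gamma$. So by \eqref{eq:move}, for a fixed $m$, the probability that $X_m\in\Gamma$ is bounded below. The function $\log|q-\xi|$ is $1$-Lipschitz with respect to $d$, so $|X_k-\xi|\ge e^{-mR}|z-\xi|$ for $k\le m$. Thus \eqref{eq:escape} holds with $\Lambda=3e^{mR}$.

Let $\tau_0=0$ and let $\tau_{j+1}$ be the first time $k>\tau_j$ with $|X_k-\xi|\le|X_{\tau_j}-\xi|/\Lambda$. By \eqref{eq:escape} and the strong Markov property, $\Pp_z(\tau_j<\infty)\le(1-c_3)^j$. For $k<\tau_j$ we have $|X_k-\xi|>(\Lambda e^R)^{-j}|z-\xi|$. This yields (P5) for all $\beta\le\alpha$, where
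$$
\alpha=\frac{-\log(1-c_3)}{\log(\Lambda e^R)} .
$$

Finally let $(n,K)=(2,1)$ and $0<\beta<1$. Let $h(q)$ be the harmonic measure at $q$ of $[\xi-r,\xi+r]$. Then $h(z)\le Cr/|z-\xi|$, and $h(q)\ge1/2$ exactly when $|q-\xi|\le r$. At all other points,
$$
y(q)|\nabla h(q)|=\pi^{-1}\sin(\pi h(q))\ge 2h(q)/\pi .
$$
The positive harmonic functions $g$ in $\Hs$ with $g(i)=1$ and $|\nabla g(i)|\ge2/\pi$ form a compact family containing no constant. By the strict concavity of $t^\beta$ there is $b=b(\beta)>0$ with $\int g^\beta\,dm_i\le1-b$ for all of them. Invariance and Harnack's inequality now give
$$
\int h^\beta\,dP_q\le(1-b+3ae^6)\,h(q)^\beta,\qquad |q-\xi|>r .
$$
Choose $a$ with $3ae^6\le b$. Then $h(X_k)^\beta$, stopped when $|X_k-\xi|\le r$, is a supermartingale. Hence the probability in (P5) is at most $(2h(z))^\beta$.
\end{proof}

From now on $\beta$ and the chain are fixed, and constants may depend on $n$, $K$ and $\beta$. Property (P3) involves the oscillation of $f$ along the path of the chain, whereas $V$ involves vertical segments. To compare them we need to know that the chain is about as likely to visit the top of a Carleson box as to enter the box. For $q=(\xi,t)$ put
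$$
Q(q)=\{(x,y):|x-\xi|\le t,\ 0<y\le t\}.
$$
Estimates of the following kind are familiar from Ancona's work \cite{An}. The proof is a variant of the box argument of Bass and Burdzy \cite{BB}.

\begin{lemma}\label{lem:box}
There are a constant $C$ and an integer $m\ge1$ with the following property. Let $z_0\in\Hs$ have height $\delta$, and let $G\subset\Hs$ be a Borel set such that
\begin{equation}\label{eq:up}
(x,y)\in G,\ y\le\delta\quad\Longrightarrow\quad(x,2y)\in G .
\end{equation}
Let $\tau=\inf\{k\ge0:X_k\notin G\}$. Then for every $q\in\Hs$ with $y(q)\le\delta$,
$$
\Pp_{z_0}\bigl(X_k\in Q(q)\text{ for some }k\le\tau\bigr)\le C\,\Pp_{z_0}\bigl(X_k\in B(q,1)\text{ for some }k\le\tau+m\bigr).
$$
\end{lemma}

\begin{proof}
Normalize so that $q=(0,1)$, and hence $\delta\ge1$. Put $h=e^{-R}$ and
$$
N=\{|x|\le7,\ y\le1\},\qquad S=\{|x|\le11,\ h\le y\le1\}.
$$
Let $E$ and $F$ be the events that the chain visits $Q(q)$ and $S$, respectively, at some time $k\le\tau$. The set $S$ lies within bounded hyperbolic distance of $q$. By \eqref{eq:move} it is therefore enough to prove that $\Pp_{z_0}(E)\le C\,\Pp_{z_0}(F)$.

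Since $Q(q)\subset N$, we may apply the strong Markov property at the first visit to $N$. Let $z=(x,y)$ be the point visited. If $y\ge h$, then $z\in S$. If $y<h$, then $z$ is not the initial point. The preceding point has height less than $1$ and lies outside $N$, and its distance to $z$ is less than $1$. Hence $|x|>6$. So it suffices to prove
\begin{equation}\label{eq:reduced}
\Pp_z(E\setminus F)\le C\,\Pp_z(F)\qquad\text{if }6<|x|\le7,\ y<h .
\end{equation}
We may assume $z\in G$, as otherwise the left-hand side vanishes.

By (P2) and \eqref{eq:up}, the chain can reach $S$ by repeatedly doubling its height. With $\gamma=\log_2(1/c_1)$, this gives
\begin{equation}\label{eq:climb}
\Pp_{(\xi,t)}(F)\ge t^\gamma\qquad\text{if }(\xi,t)\in G,\ |\xi|\le11,\ t<h .
\end{equation}
Define stopping times as follows. Let $\sigma_0=0$. If $\sigma_j<\infty$, write $Z_j=X_{\sigma_j}$ and $t_j=y_{\sigma_j}$, and let $\sigma_{j+1}$ be the first time $k>\sigma_j$ at which
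$$
y_k>2t_j\quad\text{or}\quad|X_k-Z_j|\ge\sqrt{t_j}.
$$
Call $j$ bad if $\sigma_{j+1}<\infty$ and $|Z_{j+1}-Z_j|\ge\sqrt{t_j}$. Let $E_j$ be the event that $\sigma_j<\tau$, that no $i<j$ is bad, and that $y_k<h$ for all $k\le\sigma_j$. These events decrease with $j$, and $E_j$ is determined by the chain up to time $\sigma_j$. On $E_j$ we have $t_{i+1}>2t_i$ for $i<j$, and $t_j<1$. Therefore
\begin{equation}\label{eq:geom}
\sum_{i\le j}\sqrt{t_i}<4\ \text{ on }E_j,\qquad\qquad \sum_j t_j\mathbf 1_{E_j}\le2 .
\end{equation}

We claim that on $E\setminus F$ there is a bad index $j$ for which $E_j$ occurs. Let $k\le\tau$ be a time with $X_k\in Q(q)$. Let $j$ be the largest index such that $E_j$ occurs and $\sigma_j<k$; the index $0$ has these properties. Suppose $j$ is not bad. By \eqref{eq:geom}, up to time $\min\{k,\sigma_{j+1}\}$ the chain stays within distance $4$ of $z$, and hence in the region $2<|x|<11$. It follows that $\sigma_{j+1}<k\le\tau$. The chain cannot reach height $h$ by time $\sigma_{j+1}$, since on first doing so it would be in $S$. Thus $E_{j+1}$ occurs, contrary to the choice of $j$. This proves the claim.

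On $E_j$, estimate \eqref{eq:low} bounds the conditional probability that $j$ is bad, given the chain up to time $\sigma_j$, by
$$
C\exp\bigl(-t_j^{-1/2}/C\bigr)\le C't_j^{\gamma+1}\le C't_j\,\Pp_{Z_j}(F).
$$
The last inequality is \eqref{eq:climb}, which applies by \eqref{eq:geom}. Since $\sigma_j<\tau$ on $E_j$, the number $\Pp_{Z_j}(F)$ is at most the conditional probability of $F$. Summing over $j$ and using \eqref{eq:geom} again,
$$
\Pp_z(E\setminus F)\le C'\,\Ex_z\Bigl[\mathbf 1_F\sum_jt_j\mathbf 1_{E_j}\Bigr]\le2C'\,\Pp_z(F).
$$
This is \eqref{eq:reduced}.
\end{proof}

We end the section with a weighted form of the dimension estimate of Hungerford and Makarov; compare \cite[Theorem 10.5]{P}.

\begin{lemma}\label{lem:dim}
Let $0<\beta'<\beta$ and $c>0$. Consider a tree of points of $\Hs$ in which every point $z$ has finitely many children $z'$, with positive weights of sum $1$ satisfying (a) and (d) of Theorem~\ref{thm4}. Suppose that always $(y'/y)^{\beta-\beta'}\le c$. Then the compact set of points which belong to a ball $I(z)$ of every generation has dimension at least $\beta'$.
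\end{lemma}

\begin{proof}
Assume that the root has height $1$. Let $\mu$ be the probability measure on the limit set determined by $\mu(I(z'))=p(z')\mu(I(z))$. Taking $D=I(z')$ in (d) gives $p(z')\le(y'/y)^{\beta'}$. Hence $\mu(I(z))\le y^{\beta'}$ for every point $z=(x,y)$ of the tree.

Let $D$ be a ball of radius $r<1$. Call $z$ large if $y\ge r$ and $I(z)$ meets $D$. Every point of the limit set in $D$ lies in a ball $I(z')$, where $z'$ is a child of a large point and $y'<r$. Such a ball is contained in the double of $D$. So (d) gives
$$
\mu(D)\le\sum_{z\text{ large}}y^{\beta'}c^{-1}(2r/y)^\beta=2^\beta c^{-1}r^{\beta'}\sum_{z\text{ large}}(r/y)^{\beta-\beta'} .
$$
By (a), the large points with $2^jr\le y<2^{j+1}r$ have disjoint balls, so their number is bounded in terms of $n$. Thus $\mu(D)\le Cr^{\beta'}$, and the mass distribution principle applies.
\end{proof}

\section{Proofs of the main results}\label{sec3}

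\begin{proof}[Proof of Theorem~\ref{thm4}]
We may assume $z=(0,1)$. Write $\eta=\eta(z)$ and $u=\langle f,e\rangle$. By \eqref{eq:hyp}, $f$ is not constant. Let $X_k$ be the chain of Lemma~\ref{lem:walk} and let $m$ be the integer of Lemma~\ref{lem:box}. There are three steps. The constant $c$ is chosen last, smaller than finitely many quantities depending only on $n$, $K$ and $\beta$.

\vspace*{7pt}
\noindent
\emph{1.\ Stopping the chain.}
Fix $0<\delta_1<1/8$ so small that
\begin{equation}\label{eq:room}
B(q,(m+2)R)\subset T(z)\quad\text{for all }q\in T':=\{|x|\le1/8,\ y\le\delta_1\}.
\end{equation}
By \eqref{eq:far} we can fix $0<\delta<\delta_1/2$ such that the chain started at $z_0=(0,\delta)$ leaves $T'$ with probability at most $1/2$. All probabilities below refer to this starting point. Define
$$
W(x,y)=\int_{\min\{y,\delta\}}^{\delta}\omega_2(x,t)\,\frac{dt}{t},\qquad G=\{q\in T':W(q)\le A/2\},
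$$
and let $\tau$ be the first exit time from $G$. The set $G$ contains $z_0$ and satisfies \eqref{eq:up}. For $c$ small we have
\begin{equation}\label{eq:small}
\eta\,(\log(1/\delta)+2)\le A/2 ,
\end{equation}
and then \eqref{eq:elem} gives
\begin{equation}\label{eq:bounded}
|u(q)-u(z)|\le A,\qquad q\in G .
\end{equation}

We claim that $\tau<\infty$ almost surely. If $\tau=\infty$, then $W(X_k)\le A/2$ for all $k$. Fatou's lemma and the continuity of $\omega_2$ give $\int_0^\delta\omega_2(X_\infty,t)\,dt/t\le A/2$. Together with \eqref{eq:small}, this shows that $X_\infty$ belongs to the set $\{\xi\in I(z):V(\xi,1)\le A\}$. By (P5), the law of $X_\infty$ gives mass at most $Cr^\beta$ to every ball of radius $r$. It therefore vanishes on sets of $\mathcal H^\beta$-measure zero, and the claim follows from \eqref{eq:hyp}.

With probability at least $1/2$ the chain never leaves $T'$, and in that case $W(X_\tau)>A/2$. Hence
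\begin{equation}\label{eq:EW}
\Ex\,W(X_\tau)\ge A/4 .
\end{equation}

\vspace*{7pt}
\noindent
\emph{2.\ The expected gain.}
If $|\xi-x|\le t$, then $d((x,t),(\xi,t))\le1$, and so $\omega_2(x,t)\le\omega_3(\xi,t)$. Average this inequality over $\xi$ and integrate in $t$. Writing $dq=t^{-n}\,d\xi\,dt$ for the hyperbolic volume at $q=(\xi,t)$, we get
$$
W(X_\tau)\le C\int_{\{y(q)\le\delta\}}\omega_3(q)\,\mathbf 1_{\{X_\tau\in Q(q)\}}\,dq .
$$
Take expectations and apply Lemma~\ref{lem:box}. Since $\omega_3(q)\le\omega_4(X_k)$ when $d(q,X_k)\le1$, we obtain
\begin{equation}\label{eq:compare}
\Ex\,W(X_\tau)\le C\,\Ex\sum_{k=0}^{\tau+m}\int_{B(X_k,1)}\omega_3(q)\,dq\le C'\,\Ex\sum_{k=0}^{\tau+m}\omega_4(X_k).
\end{equation}

By (P3), the process $u(X_k)-c_1\sum_{j<k}\omega_4(X_j)$ is a submartingale. As $X_{\tau-1}\in G$, property (P1) and \eqref{eq:room} give
\begin{equation}\label{eq:extra}
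|u(X_k)-u(X_{\tau-1})|\le C\eta,\qquad \tau\le k\le\tau+m+1 .
\end{equation}
By \eqref{eq:bounded} and \eqref{eq:extra}, $u(X_k)$ is uniformly bounded up to the stopping time $\tau+m+1$. Optional stopping, with dominated and monotone convergence, yields
$$
c_1\,\Ex\sum_{k=0}^{\tau+m}\omega_4(X_k)\le\Ex\,u(X_{\tau+m+1})-u(z_0).
$$
Let $Y=u(X_{\tau-1})-u(z)$. By \eqref{eq:elem}, $|u(z_0)-u(z)|\le C\eta$. With \eqref{eq:extra}, this shows that the right-hand side above is at most $\Ex\,Y+C\eta$. Now \eqref{eq:EW} and \eqref{eq:compare} give
$$
\Ex\,Y\ge3c_4A-C\eta
$$
for some $c_4=c_4(n,K,\beta)>0$. For $c$ small this is at least $2c_4A$. Since $Y\le A$ by \eqref{eq:bounded}, we conclude that
\begin{equation}\label{eq:gain}
\Pp(Y\ge c_4A)\ge c_4 .
\end{equation}

\vspace*{7pt}
\noindent
\emph{3.\ Selection of the points.}
By \eqref{eq:gain} there is $h>0$ such that the chain visits the compact set
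$$
G_h=\{q\in G:\ u(q)-u(z)\ge c_4A,\ y(q)\ge h\}
$$
with probability at least $c_4/2$. Let $\pi$ be the distribution of the first point of $G_h$ visited, conditioned on such a visit taking place. By the Vitali covering lemma there are points $z'\in G_h$ with disjoint balls $I(z')$, such that for each $q\in G_h$ the ball $I(q)$ meets some $I(z')$ with $y'\ge y(q)/2$. There are finitely many of them, because $y'\ge h$. Order them, assign each $q$ to the first $z'$ with this property, and let $p(z')$ be the $\pi$-measure of the set of points assigned to $z'$. Discard the points of weight zero.

Property (a) holds because $z'\in T'$, and (b) holds if $c\le c_4$. If $\xi\in I(z')$ and $t\ge y'$, then $\omega(\xi,t)\le\omega_2(x',t)$. Hence
$$
\int_{y'}^1\omega(\xi,t)\,\frac{dt}{t}\le W(z')+\eta\log(1/\delta)\le A ,
$$
which is (c). Finally, let $D$ have centre $\xi$ and radius $r$. If $q$ is assigned to a point $z'$ with $I(z')\subset D$, then $y(q)\le4r$ and $I(q)$ meets $D$, so $|q-\xi|\le5r$. Since $|z_0-\xi|\ge\delta$, property (P5) gives
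$$
\sum_{I(z')\subset D}p(z')\le\frac{2}{c_4}\,\Pp(|X_k-\xi|\le5r\text{ for some }k)\le C(r/\delta)^\beta .
$$
This is (d) for $c$ small.
\end{proof}

If $e$ is directed towards a given value, the points $z'$ bring $f$ closer to that value.

\begin{corollary}\label{cor:step}
Assume \eqref{eq:hyp} and let $w\in\R^n$. Then there are points $z'$ and weights $p(z')$ satisfying (a), (c) and (d) of Theorem~\ref{thm4}, and also
\begin{align}
&|f(z')-w|\le\max\{|f(z)-w|-cA/2,\ 12A/c\},\label{eq:closer}\\
&|f(\xi,t)-f(z)|\le3A,\qquad\xi\in I(z'),\ y'\le t\le y,\label{eq:between}\\
&y'/y\le\exp(2-cA/\eta(z)).\label{eq:deep}
\end{align}
\end{corollary}

\begin{proof}
Write $w-f(z)=\Delta e$ with $\Delta\ge0$ and $|e|=1$, and apply Theorem~\ref{thm4}. Estimate \eqref{eq:between} follows from (c) and \eqref{eq:elem}. From (b) and \eqref{eq:elem} we get $cA\le\eta(z)(\log(y/y')+2)$, which is \eqref{eq:deep}. By (b) and \eqref{eq:between},
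$$
|f(z')-w|^2\le\Delta^2-2cA\Delta+9A^2 .
$$
If $\Delta\ge9A/c$, the right-hand side is at most $\Delta^2-cA\Delta\le(\Delta-cA/2)^2$. Otherwise $|f(z')-w|\le\Delta+3A\le12A/c$.
\end{proof}

We now iterate this step. The target is allowed to move, which will be useful in Section~\ref{sec4}. Given $z_0=(x_0,y_0)$, let $\eta_k$ be the supremum of $\omega$ on $I(z_0)\times(0,2^{-k}y_0]$.

\begin{lemma}\label{lem:track}
Let $0<\beta'<\beta<\alpha$ and let $c$ be the constant of Theorem~\ref{thm4}. There is $M=M(n,K,\beta,\beta')$ with the following property. Suppose that $f$ is $K$-quasiregular and $\mathcal H^\beta(\V(f)\cap I(z_0))=0$. Let $A_k>0$ and $w_k\in\R^n$, $k\ge0$, satisfy
$$
A_k\ge M\eta_k,\qquad|w_{k+1}-w_k|\le cA_k/4 ,
$$
and define
\begin{equation}\label{eq:rec}
\Delta_0=|f(z_0)-w_0|,\qquad\Delta_{k+1}=\max\{\Delta_k-cA_k/4,\ 13A_k/c\}.
\end{equation}
Then for every $\xi$ in a subset of $I(z_0)$ of dimension at least $\beta'$, there are heights $y_0=t_0>t_1>\cdots$ tending to $0$ such that
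\begin{equation}\label{eq:track}
|f(\xi,t)-w_k|\le\Delta_k+3A_k,\qquad t_{k+1}\le t\le t_k .
\end{equation}
\end{lemma}

\begin{proof}
Choose $M\ge1/c$ so large that $\exp((2-cM)(\beta-\beta'))\le c$. We construct a tree with root $z_0$ whose points $z=(x,y)$ of generation $k$ satisfy
\begin{equation}\label{eq:ind}
I(z)\subset I(z_0),\qquad y\le2^{-k}y_0,\qquad|f(z)-w_k|\le\Delta_k .
\end{equation}
For such a point $\eta(z)\le\eta_k\le A_k/M$, so \eqref{eq:hyp} holds with $A=A_k$. Its children are the points given by Corollary~\ref{cor:step} with $w=w_k$. By (a), \eqref{eq:closer} and the bound on $|w_{k+1}-w_k|$, they satisfy \eqref{eq:ind} with $k+1$ in place of $k$.

By \eqref{eq:deep} and the choice of $M$, Lemma~\ref{lem:dim} applies, and the limit set has dimension at least $\beta'$. For $\xi$ in this set, let $t_k$ be the height of the point $z$ of generation $k$ with $\xi\in I(z)$. Then \eqref{eq:track} follows from \eqref{eq:between} and \eqref{eq:ind}.
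\end{proof}

We note a property of the recursion \eqref{eq:rec}:
\begin{equation}\label{eq:zero}
A_k\to0\ \text{ and }\ \sum A_k=\infty\quad\Longrightarrow\quad\Delta_k\to0 .
\end{equation}
Indeed, given $\kappa>0$ we have $\Delta_{k+1}\le\max\{\Delta_k-cA_k/4,\kappa\}$ for all large $k$. The divergence of the series forces $\Delta_k$ to fall to $\kappa$ or below, and it then stays there.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $z_0$ with $I(z_0)\subset I$, and let $0<\beta'<\beta<\alpha$. By \eqref{eq:elem}, the set in the statement contains $\V(f)\cap I$. So it has dimension at least $\beta$ if $\mathcal H^\beta(\V(f)\cap I)>0$. Otherwise apply Lemma~\ref{lem:track} with $w_k=f(z_0)$ and $A_k=A:=M\sup\omega$ for all $k$. Then $\Delta_k\le13A/c$, and therefore
$$
|f(\xi,t)-f(z_0)|\le16A/c,\qquad0<t\le y_0,
$$
for all $\xi$ in a set of dimension at least $\beta'$. Let $\beta'$ tend to $\alpha$.
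\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $z_0$ with $I(z_0)\subset I$, and let $\dim(\V(f)\cap I)<\beta'<\beta<\alpha$. Since $f$ is a little Bloch mapping, $\eta_k\to0$. Apply Lemma~\ref{lem:track} with $w_k=w$ and $A_k=M\eta_k+1/(k+1)$. By \eqref{eq:track} and \eqref{eq:zero}, $f(\xi,t)\to w$ as $t\to0$ for all $\xi$ in a set of dimension at least $\beta'$. A non-tangential cone at $\xi$ lies within bounded hyperbolic distance of the vertical ray, and $\omega$ tends to $0$ at the boundary. Hence the limit is non-tangential. Let $\beta'$ tend to $\alpha$.
\end{proof}

In Theorem~\ref{thm3} the available variation may be finite, and one has to make sure that it is not exhausted before the target is reached.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $c$ be the constant of Theorem~\ref{thm4} for $\beta=\alpha/2$, and put $\varepsilon=c^3/48$. We construct points $z_k$, of heights $t_k$, with $T(z_{k+1})\subset T(z_k)$, $t_{k+1}\le t_k/2$ and
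\begin{equation}\label{eq:budget}
|f(z_k)-w|\le\frac c2\,v(z_k).
\end{equation}
The assumption on $w$ gives \eqref{eq:budget} for $k=0$. Given $z_k$, put $A_k=\eta(z_k)/c$, a positive finite number. By \eqref{eq:slow}, $A_k\le c^2v(z_k)/48$. In particular $A_k<v(z_k)$, so the set in \eqref{eq:hyp} is empty. Let $z_{k+1}$ be any of the points given by Corollary~\ref{cor:step}. Property (c) shows that $v(z_{k+1})\ge v(z_k)-A_k$. Moreover
$$
\frac{12A_k}{c}\le\frac c4\,v(z_k)\le\frac c2\,(v(z_k)-A_k).
$$
Hence \eqref{eq:closer} and \eqref{eq:budget} give
$$
|f(z_{k+1})-w|\le\frac c2\,(v(z_k)-A_k)\le\frac c2\,v(z_{k+1}),
$$
and the induction continues.

Let $\xi$ be the common point of the balls $I(z_k)$. As $f$ is a little Bloch mapping, $A_k\to0$. Suppose first that $\sum A_k=\infty$. By \eqref{eq:closer}, $|f(z_k)-w|$ is at most the number $\Delta_k$ defined by \eqref{eq:rec} with $w_0=w$, and this tends to $0$ by \eqref{eq:zero}. Suppose next that $\sum A_k<\infty$. Then (c) gives
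$$
v(z_k)\le V(\xi,t_k)\le\sum_{j\ge k}A_j\longrightarrow0 ,
$$
and $f(z_k)\to w$ by \eqref{eq:budget}. In both cases \eqref{eq:between} shows that $f(\xi,t)\to w$ as $t\to0$. As in the previous proof, the limit is non-tangential.
\end{proof}

\section{Concluding remarks}\label{sec4}

The vertical cluster set of $f$ at $\xi$ is the set of limit points in $\R^n\cup\{\infty\}$ of $f(\xi,t)$ as $t\to0$. It is non-empty, closed and connected. Under the hypotheses of Theorem~\ref{thm2} there is no other restriction. For gap series and for iterates of Blaschke products, results of this kind appear in \cite{KWW} and \cite{DN}.

\begin{theorem}\label{thm:cluster}
Let $f$ and $I$ be as in Theorem~\ref{thm2}, and let $E\subset\R^n\cup\{\infty\}$ be non-empty, closed and connected. Then the set of $\xi\in I$ at which the vertical cluster set of $f$ equals $E$ has dimension at least $\alpha$.
\end{theorem}

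\begin{proof}
Let $U_j$ be the set of points of $\R^n$ at spherical distance less than $1/j$ from $E$. It is open, and it is connected because $n\ge2$. For each $j$ choose a polygonal path in $U_j$ which passes within spherical distance $1/j$ of every point of $E$, ends in $U_{j+1}$, and starts where the previous path ended. Traversing these paths in order, and spending at least one unit of time on each, we obtain a $1$-Lipschitz curve $\gamma\colon[0,\infty)\to\R^n$ whose set of limit points is $E$.

Take $z_0$, $\beta'$, $\beta$ and $A_k$ as in the proof of Theorem~\ref{thm2}, and put $w_k=\gamma(\frac c4\sum_{j<k}A_j)$. Since $A_k\to0$ and $\sum A_k=\infty$, the set of limit points of $\{w_k\}$ is also $E$. By Lemma~\ref{lem:track} and \eqref{eq:zero}, the vertical cluster set equals $E$ on a set of dimension at least $\beta'$. Let $\beta'$ tend to $\alpha$.
\end{proof}

The following example shows that the full dimension in Makarov's theorem does not survive bounded distortion, already in the plane.

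\begin{proposition}\label{prop:example}
For every $a>0$ there is a quasiregular Bloch mapping $f$ of the upper half-plane such that the set of $\xi\in\R$ with $\sup_{0<y\le1}|f(\xi,y)|<\infty$ has dimension at most $a$.
\end{proposition}

\begin{proof}
The function $g(z)=\sum_{k\ge0}\exp(2\pi i3^kz)$ is a Bloch function in the half-plane, and $g(\xi+i3^{-N})$ differs from $\sum_{k<N}\exp(2\pi i3^k\xi)$ by a bounded amount. So the points $\xi$ over which $g$ is bounded lie in the union of the sets
$$
E_L=\Bigl\{\xi:\ \sum_{k<N}\cos(2\pi3^k\xi)\ge-L\text{ for all }N\Bigr\},\qquad L=1,2,\dots
$$
If the ternary digit of $\xi$ in position $k+1$ is $1$, then $\cos(2\pi3^k\xi)\le-1/2$. Hence, for $\xi\in E_L$, at least $N/3-L$ of the first $N$ digits belong to $\{0,2\}$.

Fix $0<\delta<1/3$. Let $\mu$ be the $1$-periodic measure under which the ternary digits are independent and take the values $0,1,2$ with probabilities $\delta,1-2\delta,\delta$. Adjacent triadic intervals of equal length have comparable measure, so $\mu$ is doubling and its distribution function $h$ is quasisymmetric. The image under $h$ of $E_L\cap[0,1]$ is covered by at most $3^N$ intervals of length at most $\delta^{N/3-L}$. Thus $\dim h(E_L)\le3\log3/\log(1/\delta)$.

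Let $\varphi$ be the Beurling--Ahlfors extension of $h^{-1}$, which is quasiconformal and bi-Lipschitz in the hyperbolic metric (\cite[Chapter IV]{Ah}). Then $f=g\circ\varphi$ is a quasiregular Bloch mapping. The image under $\varphi$ of the vertical line over $h(\xi)$ is a quasigeodesic, so it lies at bounded Hausdorff distance, in the hyperbolic metric, from the vertical line over $\xi$. Therefore $f$ is bounded over $h(\xi)$ only if $g$ is bounded over $\xi$. It remains to take $\delta$ small.
\end{proof}

We close with two questions that our arguments leave open.
\begin{enumerate}
\item What is the best value of $\alpha(n,K)$? Apart from the analytic case, the value obtained here comes from the constants in the Harnack inequalities, and we have no reason to believe that it is sharp.

\item Theorem~\ref{thm1}, and the existence of finite limits for little Bloch mappings, hold without additional hypotheses. In the plane, gap series provide many functions to which Theorems~\ref{thm2} and \ref{thm3} apply. For $n\ge3$ we have not constructed little Bloch mappings satisfying the assumptions of these two theorems. For which functions $\phi$, tending slowly to $0$, is there a quasiregular mapping with $\omega(x,y)$ comparable to $\phi(y)$ near the boundary?
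\end{enumerate}

\end{document}
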